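\documentclass[11pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{dsfont,cite,microtype,hyperref}
\hypersetup{colorlinks,breaklinks,linkcolor=blue,citecolor=blue,urlcolor=blue}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\v}{\mathbf{v}}
\newcommand{\one}{\mathds{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Tc}{\mathcal{T}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\title{The finite-horizon prediction problem with many experts}
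\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the minimax regret of finite-horizon prediction with expert advice for a large number $n$ of experts, with an error equivalent to multiplying $n$ by $1+o(1)$. For every horizon $M\geq(\log n)^4$ the minimax regret is
\[
 \tfrac12\sqrt{M\bigl(2\log n-\log\log n-\log4\pi+2c_*+o(1)\bigr)},
\]
where $c_*$ is a universal constant, given by a variational formula in the solutions of the prediction PDE with finitely many experts. We prove that $c_*$ lies strictly between Euler's constant, the value forced by independent coin flips, and $1$, the value given by the union bound. We also construct strategies for the player and the adversary that approach $c_*$ as closely as desired. Both treat the experts separately until $O(M/\log n)$ rounds remain, and then solve a game with a bounded number of experts. The main step is a coupling which shows that, on this scale, the adversary gains nothing by correlating the experts any earlier.
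\end{abstract}
\tableofcontents

\section{Introduction}\label{sec:introduction}

Prediction with expert advice is a game of $M$ rounds. In every round a player chooses a probability distribution over $n$ experts, an adversary awards each expert a gain of $0$ or $1$, and the player collects the expected gain of its choice. The regret is the total gain of the best expert minus that of the player, and we write $V_n^M(x)$ for its minimax value when the initial regrets are $x\in\R^n$. Cover~\cite{Cover65} solved the game for two experts, and Gravin, Peres and Sivan~\cite{GPS16} asked for the value and the structure of the optimal strategies in general. Drenska and Kohn~\cite{DK20} proved that, for fixed $n$, $V_n^M(\sqrt M\,x)/\sqrt M\to U_n(1,x)$ locally uniformly as $M\to\infty$, where $U_n$ is the viscosity solution of the partial differential equation (PDE)
\begin{equation}\label{eq:pde}
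 \partial_\tau U_n=\tfrac12\max_{\v\in\{0,1\}^n}\v^T\nabla^2U_n\,\v,\qquad U_n(0,x)=\max_{1\leq i\leq n}x_i .
\end{equation}

The problem is now solved for up to five experts. The cases $n=3$ and $n=4$ are due to Abbasi-Yadkori, Bartlett and Gabillon~\cite{ABG17} and to Bayraktar, Ekren and Zhang~\cite{BEZ20b}. Calder and Drenska~\cite{CD26b} found $U_5$, starting from the solution with geometric stopping~\cite{CD26a,BEK26}. Each of these solutions rests on a single rank-based adversary that is optimal at every state, and no such adversary exists for $n\geq6$~\cite{CD26c}. At the other end, Cesa-Bianchi et al.~\cite{CFHHSW97} proved that $V_n^M(0)\sim\sqrt{M\log n/2}$ when first $M$ and then $n$ tend to infinity. As Gravin, Peres and Sivan point out, this formula does not notice a hundredfold increase in the number of experts, and so it says little about optimal play. The lower bounds of Orabona and P\'al~\cite{OP15} use independent coin flips, and Kobzar, Kohn and Wang~\cite{KKW20} improve on that adversary by a factor $1+O(1/n)$. An upper bound for $U_n(1,0)$ comes from the union bound $\max_ix_i\leq c+\sum_i(x_i-c)_+$ of Lai and Robbins~\cite{LR76}. For large $n$ the gap between these bounds amounts to a factor $e^{1-\gamma}\approx1.53$ in the number of experts, where $\gamma$ is Euler's constant.

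In this paper we close the gap. Theorem~\ref{thm:main} gives $V_n^M(0)$ for all large $n$ and all $M\geq(\log n)^4$, up to the effect of multiplying $n$ by $1+o(1)$, and shows that neither bound is the truth. Equivalently, Corollary~\ref{cor:capacity} gives the asymptotic number of experts against which a prescribed regret can be guaranteed. Theorem~\ref{thm:strategies} describes strategies that achieve this value. The adversary may flip independent coins for all but the last $O(M/\log n)$ rounds, and then needs to steer only a bounded number of leaders. The player may use a potential that is a sum over the experts until a similar moment, and then needs to treat only a bounded number of them jointly. The many-expert problem thus reduces to an endgame whose size does not depend on $n$, and the few-expert solutions of \eqref{eq:pde} are the ingredients of the answer.

The difficulty is that an adversary has almost the whole game in which to arrange the experts for this endgame, and the solution of \eqref{eq:pde} is not available to tell us what an arrangement is worth. We get around this by a coupling, Proposition~\ref{prop:shadow}. It shows that a Poisson cloud of independent experts can imitate the end of any strategy, by gradually attaching its members to the experts of that strategy. Linear programming duality then converts this statement about adversaries into a potential for the player.

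Several ingredients are borrowed. The division into an opening governed by a weight function and an endgame appears in Spencer's solution of Ulam's game with lies~\cite{Spencer92}. Potentials that are sums of binomial or Gaussian tails go back to~\cite{CFHW96,ALW06}, and the use of supersolutions of \eqref{eq:pde} as potentials is developed in~\cite{KKW20}. The stability of exponential Poisson processes under independent motion is classical~\cite{Liggett78,RA05}, and the weight function of Appendix~\ref{app:strict} is the one in the work of Mertens and Zamir~\cite{MZ77} on the variation of martingales. No step of the proof uses a computer.

\section{Main results}\label{sec:main}

The minimax regret is determined by the recursion
\begin{equation}\label{eq:dpp}
 V_n^0(x)=\max_ix_i,\qquad
 V_n^{j+1}(x)=\min_p\max_{\v\in\{0,1\}^n}\bigl\{V_n^j(x+\v)-p\cdot\v\bigr\},
\end{equation}
where $p$ ranges over probability vectors. It satisfies $V_n^j(x+c\one)=V_n^j(x)+c$ and $V_n^j(x)\geq\max_ix_i$, and $V_n^M(0)$ is nondecreasing in $n$. Let $\varphi$ and $\Phi$ be the standard normal density and distribution function, and let $q=q_n$ be the positive solution of
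\begin{equation}\label{eq:q}
 n\varphi(q)=q,\qquad\text{so that}\qquad q^2=2\log n-\log\log n-\log4\pi+o(1).
\end{equation}

The constant in our formula is built from the solutions $U_K$ of \eqref{eq:pde}. Let $E_1,E_2,\dots$ be independent exponential random variables of mean one, put $\xi_j=-\log(E_1+\cdots+E_j)$ and $\xi^K=(\xi_1,\dots,\xi_K)$, and define
\begin{equation}\label{eq:cstar}
 c(s,K)=2\,\E\,U_K\bigl(s,\tfrac12\xi^K\bigr)-\frac s2,
 \qquad
 c_*=\sup_{s>0,\ K\geq1}c(s,K).
\end{equation}

\begin{theorem}\label{thm:main}
The following hold.
\begin{enumerate}
\item[(i)] As $n\to\infty$, uniformly over all horizons $M\geq(\log n)^4$,
\begin{equation}\label{eq:main}
 V_n^M(0)=\frac{\sqrt M}{2}\Bigl(q+\frac{c_*+o(1)}{q}\Bigr).
\end{equation}
\item[(ii)] The solution of \eqref{eq:pde} satisfies
\[
 U_n(1,0)^2=\tfrac12\log n-\tfrac14\log\log n+\tfrac12c_*-\tfrac14\log4\pi+o(1).
\]
\item[(iii)] $\gamma+0.035<c_*<1$.
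\end{enumerate}
\end{theorem}

Independent coin flips give \eqref{eq:main} with $\gamma$ in place of $c_*$, and the union bound gives $1$. By \eqref{eq:q}, multiplying $n$ by a constant $\lambda$ adds $\log\lambda+o(1)$ to the numerator in \eqref{eq:main}. The theorem can therefore be read as a first-order result on the number of experts.

\begin{corollary}\label{cor:capacity}
Let $n(M,r)$ be the largest number of experts against which the player can guarantee regret at most $r$ in $M$ rounds. If $r/\sqrt M\to\infty$ and $r\leq\frac12M^{5/8}$, then
\[
 n(M,r)\sim e^{-c_*}\sqrt{8\pi}\,\frac r{\sqrt M}\,e^{2r^2/M}.
\]
\end{corollary}

Our second result concerns the strategies. We call a player \emph{separable} in a given round if its weights have the form $p_i=f(x_i-c)$. Here $x$ is the regret vector, $f$ is a function of one variable fixed in advance, and the scalar $c$ makes the weights sum to one.

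\begin{theorem}\label{thm:strategies}
Let $\eps>0$. In each of the following statements there are constants $s$, $K$ and $n_0$, depending only on $\eps$, such that the statement holds for all $n\geq n_0$ and $M\geq(\log n)^4$, with $\ell=\lfloor sM/q^2\rfloor$.
\begin{enumerate}
\item[(i)] Let the adversary assign independent fair gains until $\ell$ rounds remain, and then play a minimax strategy of the $K$-expert game among the $K$ current leaders, the other experts copying the gains of the first of them. Then every player has expected regret at least $V_n^M(0)-\eps\sqrt{M/\log n}$.
\item[(ii)] There is a player whose regret on every sequence of gains is at most $V_n^M(0)+\eps\sqrt{M/\log n}$, and who is separable until $\ell$ rounds remain. At that moment it selects at most $K$ experts. Afterwards their weights are the gradient of a function of their regrets and of the normalizing scalar, and the other weights keep the separable form.
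\end{enumerate}
\end{theorem}

The player is written out in Section~\ref{sec:player}. Apart from Gaussian kernels, it uses one function of one variable and the value functions of games with at most $K$ experts. These depend only on $\eps$, so the joint part of the computation does not grow with $n$.

\begin{remark}\label{rem:scope}
We do not have a closed form for $c_*$ or a rate in \eqref{eq:main}, and the exponent $4$ has not been optimized. The results are asymptotic in $n$, so they neither solve \eqref{eq:pde} for a fixed $n\geq6$ nor settle the $C^2$ regularity question raised in~\cite{CD26c}. We expect $c_*$ to be close to $1$. Indeed, the union bound reads $2U_n(1,0)\leq S_n:=n\varphi(\Phi^{-1}(1/n))$, and Theorem~\ref{thm:main} gives $S_n^2-4U_n(1,0)^2\to2(1-c_*)$. The known solutions give the values $0.058$, $0.045$ and $0.043$ for $n=3,4,5$, which suggests $c_*\approx0.98$. This extrapolation is not proved and is not used.
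\end{remark}

Two sections and one appendix follow. Section~\ref{sec:derivation} sets up the continuum endgame, proves the coupling result, and extracts from it a bound that is a sum over the experts. Section~\ref{sec:verification} returns to the discrete game, analyzes the two strategies, and proves the theorems. Appendix~\ref{app:strict} proves that $c_*<1$.

\section{Derivation of the endgame}\label{sec:derivation}

This section studies the continuum problem that describes the last $O(M/\log n)$ rounds. We first interpret $c_*$ as the most that the adversary can obtain from a Poisson configuration. We then prove that, when enough time remains, no other random configuration of the same density is appreciably better. The last subsection puts this fact into the dual form that the player needs.

\subsection{Rescaling and particle motions}\label{sec:motions}

Put $h=q/\sqrt M$, multiply all regrets by $2h$, and let each round take time $h^2$. A gain vector $\v$ then moves the experts by $h\sigma$, with $\sigma=2\v-\one\in\{\pm1\}^n$, up to a common shift. The game lasts for time $q^2$, and \eqref{eq:main} says that $2hV_n^M(0)-q^2\to c_*$. With $Z$ a standard normal variable, write
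\[
 g_t(x)=t^{-1/2}\varphi(x/\sqrt t),\qquad
 \psi(t,x)=\E(x+\sqrt t\,Z)_+,\qquad
 \nu_\tau(x)=e^{-x-\tau/2}.
\]
We also write $\nu_\tau$ for the measure with this density. If the experts move as Brownian motions and positions are measured from $q^2$, their mean density when time $\tau$ remains is $n\,g_{q^2-\tau}(x+q^2)$. The inequality $w^2/2t\geq w-t/2$ and \eqref{eq:q} give
\begin{equation}\label{eq:density}
 n\,g_{q^2-\tau}(x+q^2)\leq\frac q{\sqrt{q^2-\tau}}\,\nu_\tau(x),
\end{equation}
and the two sides are asymptotically equal for fixed $x$ and $\tau$. This is why $\nu_\tau$ governs the endgame. For $0\leq\tau'<\tau$, completing the square gives
\begin{equation}\label{eq:tilt}
 \nu_\tau(x)\,g_{\tau-\tau'}(x'-x)=\nu_{\tau'}(x')\,g_{\tau-\tau'}(y'-y),
 \qquad y=x+\tau,\quad y'=x'+\tau'.
\end{equation}
In particular $\nu_\tau(x)g_\tau(x)=g_\tau(y)$, and
\begin{equation}\label{eq:integrals}
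 \nu_\tau*g_{\tau-\tau'}=\nu_{\tau'},\qquad
 \int g_\tau\,d\nu_\tau=1,\qquad
 \int\psi(\tau,x+L)\,\nu_\tau(dx)=e^L .
\end{equation}

A \emph{motion} of $K$ particles is a random initial position plus a continuous martingale, on any filtered probability space, whose instantaneous covariance is almost always of the form $\E[\sigma\sigma^T]$ for a random sign vector $\sigma\in\{\pm1\}^K$. A countable family of particles is a motion if every finite subfamily is. A particle may be absent, meaning that it starts at $-\infty$. We index motions by the time remaining. Thus a motion of duration $s$ starts at $X(s)$ and ends at $X(0)$, and $\F_\tau$ is the information available when time $\tau$ remains.

Each particle of a motion is a standard Brownian motion in this filtration. So if the mean density of $X(s)$ is at most $\nu_s$, then that of $X(\tau)$ is at most $\nu_\tau$ for all $\tau\leq s$. We may translate particles, duplicate them, adjoin independent Brownian motions, and concatenate motions in time, and the result is again a motion.

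For $x\in\R^K$ and $L>0$ define
\[
 W(s,x)=\sup\E\max_iX_i(0),\qquad W_L(s,x)=\sup\E\max\bigl\{-L,\max_iX_i(0)\bigr\},
\]
the suprema being over motions with $X(s)=x$. For the empty configuration $W_L=-L$. The control representation of \eqref{eq:pde} states that $U_K(s,x)$ is the supremum of $\E\max_i(x_i+\int_0^s\alpha_i\,dB)$ over $\{0,1\}^K$-valued controls $\alpha$, with $B$ a scalar Brownian motion~\cite{BEZ20b,CD26c}. Randomized controls and larger filtrations do not change this value~\cite{ENJ87}. Since $2\alpha=\sigma+\one$, and a common martingale does not affect the expected maximum,
\begin{equation}\label{eq:WU}
 W(s,x)=2U_K(s,x/2).
\end{equation}
The functions $W$ and $W_L$ are nondecreasing in each $x_i$, and in $s$ by Jensen's inequality. They are $1$-Lipschitz in $x$ for the supremum norm and uniformly $\frac12$-H\"older in $s$. From a random starting point they bound the conditional payoff of any motion, and this bound can be approached by translating nearly optimal motions from a fine grid of starting points. In particular, for every $\sigma\in\{\pm1\}^K$,
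\begin{equation}\label{eq:super}
 W_L(\tau+t,x)\geq\E\,W_L(\tau,x+\sqrt t\,Z\sigma).
\end{equation}

The $K$ largest points of a Poisson process of intensity $\nu_s$ have the law of $\xi^K-\frac s2\one$. By \eqref{eq:WU}, $c(s,K)$ is the expectation of $W(s,\cdot)$ at these points.

\begin{lemma}\label{lem:poisson}
Let $c(s)=\sup_Kc(s,K)$. If $X$ is a motion of duration $s$ started from a Poisson process of intensity $\nu_s$, then $\E\sup_iX_i(0)\leq c(s)$. Moreover $c(s)$ is nondecreasing in $s$, and $c_*\leq1$.
\end{lemma}

\begin{proof}
Label the particles in decreasing order of their initial positions. Then $\E\max_{i\leq K}X_i(0)\leq c(s,K)$, and the first claim follows by monotone convergence. For $s'>s$, independent Brownian motions carry a Poisson process of intensity $\nu_{s'}$ to one of intensity $\nu_s$, by \eqref{eq:integrals}. Letting the $K$ leaders then follow a nearly optimal motion shows that $c(s,K)\leq c(s')$. Finally $\E\sup_iX_i(0)\leq\E\sum_iX_i(0)_+=\int x_+e^{-x}\,dx=1$.
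\end{proof}

\subsection{The shadowing principle}\label{sec:shadow}

The next proposition is the main step of the paper. It allows any dependence among the initial positions, so it covers whatever the adversary may have prepared earlier in the game.

\begin{proposition}\label{prop:shadow}
For every $\eps>0$ there are $s,L>0$ with the following property. If $X$ is a motion of duration $s$ with finitely many particles, and the mean density of $X(s)$ is at most $\nu_s$, then
\[
 \E\max\bigl\{-L,\max_iX_i(0)\bigr\}\leq c_*+\eps .
\]
\end{proposition}

The idea is to give each particle of $X$ a partner from an independent Poisson cloud, at nearly the same position, which then copies its increments. This cannot be done at a single time, because $X$ may be far more concentrated than the cloud. We therefore pair off a small random fraction of the particles at each of many times, and let diffusion refill the holes left in the cloud. The long-run cost of a withdrawal at $x$ when time $\tau$ remains turns out to be $g_\tau(x)$. So the total cost is controlled by the single martingale
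\[
 m(\tau)=\sum_ig_\tau\bigl(X_i(\tau)\bigr),\qquad \E\,m(\tau)\leq1 .
\]

\begin{proof}
We assume $\eps\leq1$ and prove the bound with $11\eps$ in place of $\eps$.

\emph{Step 1: constants.} Let $\zeta$ have the law of the largest point of a Poisson process of intensity $\eps\nu_0$. Choose $L>0$, $\beta\in(0,1)$ and $R\geq1$, in this order, so that
\begin{equation}\label{eq:constants}
\begin{gathered}
 \E(-L-\zeta)_+\leq\eps,\qquad \bigl(\sqrt2+\|\zeta\|_{L^2}\bigr)\sqrt\beta\leq\eps,\\
 \int(z+L)_+\,e^{-z}\,\P\bigl(|Z|>R-|z|\bigr)\,dz\leq\eps .
\end{gathered}
\end{equation}
Define the window $\Omega_\tau=\{x:|x+\tau|\leq R\sqrt\tau\}$. By \eqref{eq:tilt} with $\tau'=0$, the last condition gives
\begin{equation}\label{eq:outside}
 \int_{\R\setminus\Omega_\tau}\psi(\tau,x+L)\,\nu_\tau(dx)\leq\eps\qquad(\tau\geq1).
\end{equation}
Let $x\in\Omega_\tau$ and $x'\in\Omega_{\tau'}$, with $\theta=\tau'/\tau\in(0,1)$. Put $u=(x+\tau)/\sqrt\tau$ and $u'=(x'+\tau')/\sqrt{\tau'}$, so that $|u|,|u'|\leq R$. Then \eqref{eq:tilt} gives
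\begin{equation}\label{eq:kernel}
 \frac{g_{\tau-\tau'}(x'-x)}{\nu_{\tau'}(x')}
 =\frac{g_\tau(x)}{\sqrt{1-\theta}}\exp\Bigl(\frac{u^2}2-\frac{(u-\sqrt\theta\,u')^2}{2(1-\theta)}\Bigr)
 \leq k(\theta)\,g_\tau(x),
\end{equation}
where $k(\theta)=(1-\theta)^{-1/2}e^{R^2\sqrt\theta}$. The function $t\mapsto k(e^{-t})-1$ is positive, decreasing and integrable on $(0,\infty)$. Call its integral $C_R$. Put $H=2/\beta$, and choose integers $D\geq C_R/\eps$ and $P\geq2H/(\beta\eps^2)$.

All constants so far depend only on $\eps$. Let $s_0\geq16R^2$ be a large number, to be fixed in Step 5, and put $s=s_0e^{DP}$. Let $J$ be the least integer for which
\begin{equation}\label{eq:N}
 N:=JD\geq2\sqrt{2\pi s}\,e^{R^2/2}\eps^{-2}.
\end{equation}
Note that $N\leq C_\eps\sqrt{s_0}$, with $C_\eps$ independent of $s_0$.

\emph{Step 2: a range of times in which $m$ is nearly constant.} On $[s_0,s]$, let $\tilde m$ be the martingale $m$ stopped when it reaches $H$, with $\tilde m\equiv0$ if $m(s)\geq H$. Then $0\leq\tilde m\leq H$ and $\E\tilde m^2\leq H$. By the maximal inequality, $\tilde m\equiv m$ outside an event of probability at most $1/H=\beta/2$. The interval $[s_0,s]$ is the union of $P$ intervals of the form $[\tau_0e^{-D},\tau_0]$. By orthogonality, on one of them the increment of $\tilde m$ has second moment at most $H/P$. Fix this deterministic $\tau_0$, and put $\bar m=m(\tau_0)+\eps$. By Doob's inequality the event
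\[
 \mathcal B=\bigl\{m(\tau)>\bar m\text{ for some }\tau\in[\tau_0e^{-D},\tau_0]\bigr\}
\]
has probability at most $\beta/2+H/(P\eps^2)\leq\beta$.

\emph{Step 3: the withdrawals.} For $1\leq j\leq N$ let $\tau_j=\tau_0e^{-j/J}$, and cut $\Omega_{\tau_j}$ into equal cells $Q$ of length between $\eps/2$ and $\eps$. On $\Omega_{\tau_j}$ we have $|x|\leq2\tau_j$, so $g_{\tau_j}$ varies by a factor at most $e^{2\eps}$ on each cell. Let $a_{j,Q}$ be the number of particles of $X(\tau_j)$ in $Q$. Call step $j$ \emph{active} if $m(\tau_j)\leq\bar m$, and define the density
\[
 \alpha_j=\frac1N\sum_Qa_{j,Q}\frac{\one_Q}{|Q|}\quad\text{if step $j$ is active},\qquad\alpha_j=0\quad\text{otherwise}.
\]
Then $\int g_{\tau_j}\alpha_j\leq e^{2\eps}\bar m/N$, and pointwise $g_{\tau_j}\alpha_j\leq2e^{2\eps}\bar m/(N\eps)$. On $\Omega_{\tau_j}$ we have
\[
 \nu_{\tau_j}(x)\,g_{\tau_j}(x)=g_{\tau_j}(x+\tau_j)\geq(2\pi s)^{-1/2}e^{-R^2/2},
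\]
so \eqref{eq:N} gives $\alpha_j\leq\eps e^{2\eps}\bar m\,\nu_{\tau_j}$. Also
\[
 \frac1N\sum_{j<l}k(\tau_l/\tau_j)\leq1+\frac1N\sum_{i\geq1}\bigl(k(e^{-i/J})-1\bigr)\leq1+\frac{JC_R}N\leq1+\eps .
\]
Together with \eqref{eq:kernel}, these bounds show that for every $l$,
\begin{equation}\label{eq:budget}
 \alpha_l+\sum_{j<l}\alpha_j*g_{\tau_j-\tau_l}\leq\lambda_1\nu_{\tau_l}\quad\text{on }\Omega_{\tau_l},
 \qquad\lambda_1:=e^{2\eps}(1+2\eps)\,\bar m .
\end{equation}

\emph{Step 4: the shadow.} We build a motion $Y$ of duration $\tau_0$, using randomness independent of $X$. Let $\lambda=\lambda_1+\eps$, which is $\F_{\tau_0}$-measurable. Take a Poisson process of intensity $\nu_{\tau_0}$ and shift it up by $\log\lambda$ to obtain $Y(\tau_0)$. Given $X$, this is a Poisson process of intensity $\lambda\nu_{\tau_0}$. Declare each of its particles a \emph{guard} with probability $\eps/\lambda$, and \emph{free} otherwise. The guards move as independent Brownian motions until the end, so their final maximum has the law of $\zeta$, and we denote it by $\zeta$.

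The free particles move as independent Brownian motions until they are recruited. At time $\tau_l$, a free particle at $x\in\Omega_{\tau_l}$ is recruited, independently of the others, with probability $\alpha_l(x)/\rho_l(x)$, where
\[
 \rho_l=\lambda_1\nu_{\tau_l}-\sum_{j<l}\alpha_j*g_{\tau_j-\tau_l}.
\]
By \eqref{eq:budget} this is a probability, with $0/0$ read as $0$, and it depends only on the past of $X$. Condition on the whole path of $X$. By induction on $l$, using the thinning and displacement properties of Poisson processes, the free particles just before step $l$ form a Poisson process of intensity $\rho_l$, and the recruits at step $l$ form one of intensity $\alpha_l$.

Give each particle $i$ of $X$ an independent uniform index $j(i)\in\{1,\dots,N\}$. At step $j$, in each cell $Q$, pair off as many recruits as possible with particles of $X$ that lie in $Q$ and have index $j$. From then on a paired recruit copies the increments of its partner, and so stays within $\eps$ of it. Unpaired recruits continue as independent Brownian motions and are not used again.

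The process $X$ remains a motion in the enlarged filtration. At every time each particle of $Y$ follows either a particle of $X$ or its own Brownian motion, so $Y$ is a motion too. Since $Y-\log\lambda$ starts from a Poisson process of intensity $\nu_{\tau_0}$, Lemma~\ref{lem:poisson} and Jensen's inequality give
\begin{equation}\label{eq:shadowvalue}
 \E\sup_aY_a(0)\leq c_*+\log\E\lambda
 \leq c_*+\log\bigl(e^{2\eps}(1+2\eps)(1+\eps)+\eps\bigr)\leq c_*+6\eps .
\end{equation}

\emph{Step 5: the particles without a partner.} Call particle $i$ of $X$ \emph{missed} if step $j(i)$ is active and $i$ is not paired. Let $\Sigma$ be the sum of $(X_i(0)+L)_+$ over the missed particles. Whether $i$ is missed is known at time $\tau_{j(i)}$, so
\[
 \E\Sigma=\E\sum_{i\text{ missed}}\psi\bigl(\tau_{j(i)},X_i(\tau_{j(i)})+L\bigr).
\]
The particles that lie outside the window at their step contribute at most $\eps$, by \eqref{eq:outside} and the independence of the indices.

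Now consider an active step $j$ and a cell $Q$, and write $a=a_{j,Q}$. Given $X$, the number of particles to be paired is binomial with parameters $a$ and $1/N$, and the number of recruits is an independent Poisson variable with the same mean. The expected shortfall is thus at most $\sqrt{2a/N}$. Since $\E a\leq\nu_{\tau_j}(Q)$ and $\nu_{\tau_j}(Q)\geq\frac\eps2e^{s_0/4}$, the expected number of particles missed in $Q$ at step $j$ is at most
\[
 \sqrt{2\nu_{\tau_j}(Q)/N}\leq\omega\,\frac{\nu_{\tau_j}(Q)}N,\qquad\omega=\bigl(4N\eps^{-1}e^{-s_0/4}\bigr)^{1/2}.
\]
By \eqref{eq:integrals} these particles contribute at most $\omega e^{L+\eps}$ in total. Because $N\leq C_\eps\sqrt{s_0}$, we can fix $s_0$, depending only on $\eps$, so that $\omega e^{L+\eps}\leq\eps$. Then $\E\Sigma\leq2\eps$.

Finally we compare the payoffs. Outside $\mathcal B$ every step is active, so every particle of $X$ is paired or missed. Using $\sup_aY_a(0)\geq\zeta$, we find in all cases that
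\[
 \max\bigl\{-L,\max_iX_i(0)\bigr\}\leq\sup_aY_a(0)+\eps+(-L-\zeta)_++\Sigma+\one_{\mathcal B}\Bigl(\bigl(\max_iX_i(0)\bigr)_++|\zeta|\Bigr).
\]
We have $\E(\max_iX_i(0))_+^2\leq\int x_+^2e^{-x}\,dx=2$, so the last term has expectation at most $\eps$ by \eqref{eq:constants}. With \eqref{eq:shadowvalue} we obtain the bound $c_*+11\eps$.
\end{proof}

\subsection{A separable majorant}\label{sec:majorant}

Proposition~\ref{prop:shadow} bounds an expectation under a constraint on the mean density. The Lagrange multiplier of this constraint is a function of one variable, which will be the player's potential. For a function $F$ on $\R^n$ we write
\[
 F^\flat(x)=\inf_{c\in\R}\bigl\{c+F(x-c\one)\bigr\},
\]
so that $F^\flat(x+c\one)=F^\flat(x)+c$. For $T\subseteq\{1,\dots,n\}$ let $x_T$ be the vector of coordinates in $T$, and define
\begin{equation}\label{eq:GT}
 G_T(\tau,x)=W_L(\tau,x_T)+\sum_{j\notin T}\psi(\tau+1,x_j+L).
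\end{equation}
This function is nondecreasing in $\tau$, and $G_T(0,x)\geq\max_ix_i$.

\begin{proposition}\label{prop:majorant}
For every $\eps>0$ there are positive constants $s,L,K,\eta$, a real number $a$, and a nonnegative, nondecreasing, Lipschitz function $\Psi$ on $\R$, with $\Psi(x)-x$ bounded below, such that
\begin{equation}\label{eq:cost}
 a+\int\Psi*g_\eta\,d\nu_s\leq c_*+6\eps
\end{equation}
and the following holds. For every $n$ and every $x\in\R^n$ there is a set $T=T(x)$ of at most $K$ indices with
\begin{equation}\label{eq:majorant}
 G_T^\flat(s,x)\leq a+\eps+\sum_{i=1}^n(\Psi*g_\eta)(x_i).
\end{equation}
\end{proposition}

\begin{proof}
Take $s$ and $L$ from Proposition~\ref{prop:shadow}. Choose $A>0$, then a positive multiple $b$ of $\eps$, and then an integer $K$, so large that each of the nondecreasing functions
\[
\begin{aligned}
 \chi_1(x)&=\psi(s+1,x-A), & \chi_2(x)&=\psi\bigl(s+1,\min(x,-b)+L\bigr),\\
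 \chi_3(x)&=(A+L)\,\one\{x\geq b\}, & \chi_4(x)&=K^{-1}(A+L)\,\one\{x\geq-b\}
\end{aligned}
\]
has integral at most $\eps$ against $\nu_s$. For $\chi_2$ this is possible because $\psi$ has a Gaussian left tail.

Let $\mathcal Y=\eps\Z\cap[-b,b]$. Let $\mathcal X$ be the finite set of configurations of at most $K$ points of $\mathcal Y$, with repetitions allowed and the empty configuration included. Put $N_y(x)=\#\{i:x_i\geq y\}$. Consider the linear program that maximizes $\sum_x\mu(x)W_L(s,x)$ over probability vectors $\mu$ on $\mathcal X$, subject to
\begin{equation}\label{eq:lp}
 \sum_x\mu(x)N_y(x)\leq\nu_s\bigl([y,\infty)\bigr)\qquad(y\in\mathcal Y).
\end{equation}
The empty configuration is feasible. We claim that the value is at most $c_*+\eps$.

Let $\mu$ be feasible. Starting from $+\infty$ and moving down, choose consecutive intervals $Q_y$, in decreasing order of $y$, such that $\nu_s(Q_y)$ is the expected number of particles at $y$. By \eqref{eq:lp}, $Q_y\subseteq[y,\infty)$. Draw $x$ from $\mu$ and run a nearly optimal motion for $W_L(s,x)$. Translate each particle that starts at $y$ so that it starts instead at an independent point drawn from $\nu_s$ conditioned on $Q_y$. This can only increase the payoff, and the new initial mean density is at most $\nu_s$. The claim now follows from Proposition~\ref{prop:shadow}.

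By linear programming duality there are $a\in\R$ and $\pi_y\geq0$ such that the step function $\chi_0(x)=\sum_y\pi_y\one\{x\geq y\}$ satisfies
\begin{equation}\label{eq:dual}
 W_L(s,x)\leq a+\sum_i\chi_0(x_i)\quad(x\in\mathcal X),\qquad a+\int\chi_0\,d\nu_s\leq c_*+\eps .
\end{equation}
The empty configuration gives $a\geq-L$. Put $\Psi_0=\chi_0+\cdots+\chi_4$, so that $a+\int\Psi_0\,d\nu_s\leq c_*+5\eps$.

We verify \eqref{eq:majorant} with $\Psi_0$ in place of $\Psi*g_\eta$. Suppose first that no coordinate of $x$ is at least $b$, and that at most $K$ are at least $-b$. Let $T=\{i:x_i\geq-b\}$ and take $c=0$ in the definition of $G_T^\flat$. Rounding $x_T$ down to $\mathcal Y$ and using \eqref{eq:dual} gives $W_L(s,x_T)\leq a+\eps+\sum_{i\in T}\chi_0(x_i)$. The remaining terms of \eqref{eq:GT} equal $\chi_2(x_j)$, so the bound holds. In the other case $\sum_i(\chi_3+\chi_4)(x_i)\geq A+L$. Taking $T=\emptyset$ and $c=A+L$ gives
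\[
 G_\emptyset^\flat(s,x)\leq A+\sum_i\chi_1(x_i)\leq a+\sum_i(\chi_1+\chi_3+\chi_4)(x_i).
\]

It remains to smooth $\Psi_0$, which is the sum of a Lipschitz function and finitely many steps. For $\delta>0$ put $\Psi(x)=(1+\delta)\delta^{-1}\int_\delta^{2\delta}\Psi_0(x+u)\,du$. This function is nonnegative, nondecreasing and Lipschitz, and $\Psi(x)\geq\chi_1(x)\geq x-A$. Choose $\eta\leq\delta$ with $(1+\delta)\P(\sqrt\eta\,Z\geq-\delta)\geq1$. Then $\Psi*g_\eta\geq\Psi_0$ by monotonicity, and $\int\Psi*g_\eta\,d\nu_s\leq(1+\delta)e^{3\delta}\int\Psi_0\,d\nu_s$. For small $\delta$ this gives \eqref{eq:cost}.
\end{proof}

\section{Verification}\label{sec:verification}

We now return to the discrete game. Section~\ref{sec:adversary} shows that the adversary can force $c(s,K)$, and Section~\ref{sec:player} shows that the player can hold the adversary to $c_*+8\eps$. Section~\ref{sec:proofs} deduces the main theorems. Throughout, limits are taken along an arbitrary sequence of pairs $(n,M)$ with $n\to\infty$ and $M\geq(\log n)^4$. In particular
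\begin{equation}\label{eq:h}
 h=q/\sqrt M=O\bigl((\log n)^{-3/2}\bigr).
\end{equation}
For a given $s$ we put $\ell=\lfloor s/h^2\rfloor$ and $s_h=\ell h^2$, so that $s_h\leq s$ and $s_h\to s$.

\subsection{The adversary}\label{sec:adversary}

\begin{proposition}\label{prop:adversary}
Fix $s>0$ and $K\geq1$, and let $r$ be the least expected regret of a player against the adversary of Theorem~\ref{thm:strategies}(i). Then $\liminf\,(2hr-q^2)\geq c(s,K)$.
\end{proposition}

\begin{proof}
After the first $M-\ell$ rounds expert $i$ has gained $(M-\ell+S_i)/2$, where the $S_i$ are independent simple random walks at time $M-\ell$. The player has gained $(M-\ell)/2$ on average, whatever it does. Let $y=(y_1,\dots,y_K)$ list the $K$ largest of the numbers $hS_i-q^2$ in decreasing order.

In the remaining rounds, following an expert outside the top $K$ earns the same as following the first of them. So the adversary forces the value of the $K$-expert game, as it can by the minimax theorem applied to \eqref{eq:dpp}. Hence
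\[
 2hr-q^2\geq\E\,W^h(y),\qquad W^h(y):=2h\,V_K^\ell\bigl(y/2h\bigr)\geq y_1 .
\]
By the theorem of Drenska and Kohn~\cite{DK20} and \eqref{eq:WU}, $W^h\to W(s,\cdot)$ locally uniformly.

The large deviation form of the de Moivre--Laplace theorem~\cite[Section~VII.6]{Feller68} states that $\P(S_1\geq z\sqrt{M-\ell})\sim\Phi(-z)$ when $z\to\infty$ and $z^3/\sqrt{M-\ell}\to0$. It applies uniformly to $z\in[q/2,2q]$, since $q^3/\sqrt M\to0$. Take $z=(q^2+x)/\sqrt{q^2-s_h}$. For fixed $x$ we have $z^2/2=q^2/2+x+s/2+o(1)$, and \eqref{eq:q} gives
\[
 n\,\P(hS_1-q^2\geq x)\to e^{-x-s/2}=\nu_s\bigl([x,\infty)\bigr).
\]
Hence $y$ converges in law to the $K$ largest points of a Poisson process of intensity $\nu_s$.

For $x=-t$ with $0\leq t\leq q^2/2$ we have $z^2\leq q^2-\frac32t+2s$ for large $n$. The same estimate then gives $\P(y_1<-t)\leq\exp(-c\,e^{3t/4})$ for a constant $c=c(s)>0$. Moreover, by the Cauchy--Schwarz inequality,
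\[
 \E\bigl[|y_1|;\,y_1<-q^2/2\bigr]\leq\|hS_1-q^2\|_{L^2}\,\P(y_1<-q^2/2)^{1/2}\to0 .
\]
So the negative parts of $W^h(y)$ are uniformly integrable, and Fatou's lemma completes the proof.
\end{proof}

\subsection{The player}\label{sec:player}

The player's potential is a sum of $n$ terms, so we need a Taylor estimate whose errors can be added up without losing a factor $n$. The following lemma bounds the error of each term by the weight of the corresponding expert.

\begin{lemma}\label{lem:taylor}
Let $f$ be nondecreasing and Lipschitz with constant $\Lambda$, and put $f_t=f*g_t$. If $n\geq3$, $t\geq4h^2\log n$ and $\sigma=\pm1$, then for all $y\in\R$,
\[
 \bigl|f_{t-h^2}(y+h\sigma)-f_t(y)-h\sigma f_t'(y)\bigr|\leq C\,\frac{h^3\log n}t\Bigl(f_t'(y)+\frac\Lambda n\Bigr),
\]
with an absolute constant $C$.
\end{lemma}

\begin{proof}
Put $r=2\sqrt{\log n}$ and $\delta=h/\sqrt t$, so that $\delta\leq1/r\leq\frac12$. Integrating by parts, the expression to be estimated equals $\sqrt t\int f'(y-\sqrt t\,z)\,e(z)\,dz$, where
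\[
 e(z)=\Phi(u(\delta))-\Phi(z)-\sigma\delta\varphi(z),\qquad u(\delta)=\frac{z+\sigma\delta}{\sqrt{1-\delta^2}}.
\]
Since $u(0)=z$, $u'(0)=\sigma$ and $u''(0)=z$, the function $e(z)$ and its first two derivatives in $\delta$ vanish at $\delta=0$. The third derivative is
\[
 \varphi(u)\bigl(u'''-3uu'u''+(u^2-1)(u')^3\bigr),
\]
where $u'$ and $u'''$ are $O(1+\delta|z|)$, and $u$ and $u''$ are $O(1+|z|)$.

For $|z|\leq r$ we have $\delta|z|\leq1$ and $|u-z|\leq C\delta$, so $\varphi(u)\leq C\varphi(z)$ and $|e(z)|\leq C\delta^3r^2\varphi(z)$. For all $z$ we have $|u|\geq|z|-1$, so $|e(z)|\leq C\delta^3e^{-z^2/4}$. The first range contributes at most $C\sqrt t\,\delta^3r^2f_t'(y)$. The range $|z|>r$ contributes at most $C\sqrt t\,\delta^3\Lambda e^{-r^2/4}$, and $e^{-r^2/4}=1/n$.
\end{proof}

Fix $\eps>0$ and take the data of Proposition~\ref{prop:majorant}. For each number of particles up to $K$, we smooth $W_L$ by averaging $W_L(\tau+t,x+z)$ against a smooth density supported where $t>0$ and $(t,z)$ is small, and adding $\eps/2$. This gives a smooth function $\widetilde W$ with $W_L\leq\widetilde W\leq W_L+\eps$. It is nondecreasing in each $x_i$, and its derivatives of each order at least one are bounded. It inherits \eqref{eq:super}, and differentiating that inequality at $t=0$ gives
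\begin{equation}\label{eq:supersmooth}
 \partial_\tau\widetilde W\geq\tfrac12\sigma^T\nabla^2\widetilde W\sigma\qquad\text{for every sign vector }\sigma .
\end{equation}

The player uses two potentials. The first is
\[
 F_1(\tau,x)=a+\eps+\sum_{i=1}^n(\Psi*g_{\tau-s_h+\eta})(x_i),\qquad s_h\leq\tau\leq q^2 .
\]
The second depends on a set $T$ of at most $K$ experts, and is
\[
 F_2(\tau,x)=\widetilde W(\tau,x_T)+\sum_{j\notin T}\psi(\tau+1,x_j+L),\qquad0\leq\tau\leq s_h .
\]
Both are smooth and nondecreasing in each $x_i$. For $n\geq K+2$ and $F\in\{F_1,F_2\}$, the function $c\mapsto c+F(\tau,x-c\one)$ tends to $+\infty$ as $c\to\pm\infty$, so it has a minimizer $c$. At this minimizer
\begin{equation}\label{eq:weights}
 p=\nabla F(\tau,x-c\one)
\end{equation}
is a probability vector.

The strategy is as follows. Let $x$ be $2h$ times the current regret vector, and let $\tau$ be $h^2$ times the number of rounds remaining. While $\tau>s_h$, play \eqref{eq:weights} with $F=F_1$. When $\tau=s_h$, let $c$ be a minimizer for $F_1$ and fix $T=T(x-c\one)$. From then on play \eqref{eq:weights} with $F=F_2$.

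\begin{proposition}\label{prop:player}
Let $r$ be the largest regret of this player over all sequences of gains. Then $\limsup\,(2hr-q^2)\leq c_*+8\eps$.
\end{proposition}

\begin{proof}
Consider one round, with potential $F$, minimizer $c$, and $y=x-c\one$. If the gains are $\v$ and $\sigma=2\v-\one$, the new state is $x'=x+h\sigma-h(p\cdot\sigma)\one$. Using $c-h\,p\cdot\sigma$ as a competitor in the definition of $F^\flat$ gives
\begin{equation}\label{eq:step}
 F^\flat(\tau-h^2,x')-F^\flat(\tau,x)\leq F(\tau-h^2,y+h\sigma)-F(\tau,y)-h\sigma\cdot\nabla F(\tau,y).
\end{equation}

For $F=F_1$, apply Lemma~\ref{lem:taylor} to each term, with $t=\tau-s_h+\eta$. Its hypothesis holds for large $n$ by \eqref{eq:h}. The weights sum to one, so the right side of \eqref{eq:step} is at most $C_\eps h^3\log n/t$. The sum over the rounds of the first phase is at most
\[
 C_\eps h\log n\int_\eta^{q^2+\eta}\frac{dt}t=O(h\log n\log\log n)=o(1).
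\]

For $F=F_2$, the terms with $j\notin T$ contribute at most $Ch^3\log n$, by the same lemma with $f(x)=(x+L)_+$. The term $\widetilde W$ contributes at most $C_\eps h^3$, by Taylor's theorem and \eqref{eq:supersmooth}. There are at most $s/h^2$ rounds in the second phase, so their total is also $o(1)$.

At the change of phase, $F_2(s_h,\cdot)\leq G_T(s,\cdot)+\eps$. Applying \eqref{eq:majorant} at $x-c\one$ gives
\[
 F_2^\flat(s_h,x)\leq\eps+c+G_T^\flat(s,x-c\one)\leq\eps+c+F_1(s_h,x-c\one)=\eps+F_1^\flat(s_h,x).
\]
At the end of the game, $F_2^\flat(0,x)\geq G_T^\flat(0,x)\geq\max_ix_i$. Altogether $2hr\leq F_1^\flat(q^2,0)+\eps+o(1)$.

To estimate the initial potential, take $c=q^2$ and use \eqref{eq:density}:
\[
\begin{aligned}
 F_1^\flat(q^2,0)-q^2&\leq a+\eps+\int(\Psi*g_\eta)(x)\,n\,g_{q^2-s_h}(x+q^2)\,dx\\
 &\leq a+\eps+(1+o(1))\int\Psi*g_\eta\,d\nu_s .
\end{aligned}
\]
By \eqref{eq:cost} this is at most $c_*+7\eps+o(1)$.
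\end{proof}

\subsection{Proofs of the main theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The minimax regret lies between the quantities called $r$ in Propositions~\ref{prop:adversary} and~\ref{prop:player}. Since $(s,K)$ is arbitrary in the first and $\eps$ in the second, $2hV_n^M(0)-q^2\to c_*$ along every sequence with $n\to\infty$ and $M\geq(\log n)^4$. This is (i). Letting $M\to\infty$ for each $n$, squaring, and using \eqref{eq:q} gives (ii).

For the lower bound in (iii), take $K=2$ and $s=\frac14$, and move the two particles in opposite directions. Their difference then has variance one, so $W(\frac14,x)\geq x_1+\E(Z-(x_1-x_2))_+$. We have $\E\xi_1=\gamma$, and $\xi_1-\xi_2$ is exponential with mean one. Since $\int_0^\infty(z-y)_+e^{-y}\,dy=z-1+e^{-z}$ for $z\geq0$,
\[
 c_*\geq c(\tfrac14,2)\geq\gamma-\frac18+\frac1{\sqrt{2\pi}}-\frac12+e^{1/2}\Phi(-1)=\gamma+0.0355\ldots
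\]
The upper bound is Proposition~\ref{prop:strict} in the appendix.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:capacity}]
Put $\rho=2r/\sqrt M$, so that $\rho\to\infty$ and $\rho\leq M^{1/8}$. For $\eps>0$ let $n_\pm=\lfloor e^{-c_*\pm\eps}\sqrt{2\pi}\,\rho\,e^{\rho^2/2}\rfloor$. Then $\log n_\pm\sim\rho^2/2$, so $M\geq(\log n_\pm)^4$ eventually. By \eqref{eq:q}, $q_{n_\pm}=\rho-(c_*\mp\eps+o(1))/\rho$, and \eqref{eq:main} gives
\[
 2V_{n_\pm}^M(0)/\sqrt M=\rho+(\pm\eps+o(1))/\rho .
\]
Since $V_n^M(0)$ is nondecreasing in $n$, eventually $n_-\leq n(M,r)<n_+$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strategies}]
An error $\eps$ in $2hr$ is an error $\eps\sqrt M/(2q)$ in the regret, which is at most $\eps\sqrt{M/\log n}$ for large $n$. Statement (i) follows from Theorem~\ref{thm:main}(i) and Proposition~\ref{prop:adversary}, with $(s,K)$ chosen so that $c(s,K)>c_*-\eps/2$. Statement (ii) follows from Theorem~\ref{thm:main}(i) and Proposition~\ref{prop:player} with $\eps/16$ in place of $\eps$. The form of the weights is read off from \eqref{eq:weights}.
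\end{proof}

\appendix
\section{The union bound is not attained}\label{app:strict}

For the union bound to be sharp, exactly one particle would have to finish above zero. The conditional expectation of the number of such particles would then be constant, so every split used by the adversary would have to balance certain Gaussian weights exactly. We show that this is impossible near the end of the game.

We use the function $I(p)=\varphi(\Phi^{-1}(p))$ on $[0,1]$. It is symmetric about $\frac12$, vanishes at $0$ and $1$, and satisfies $I''=-1/I$. Hence it is concave, subadditive, and increasing on $[0,\frac12]$.

\begin{proposition}\label{prop:strict}
We have $c_*<1$.
\end{proposition}

\begin{proof}
Suppose that $c_*=1$. By Lemma~\ref{lem:poisson} there is a sequence of motions $X$, each with finitely many particles and of duration at least $1$, whose mean densities are at most $\nu_\tau$ and for which $\E\max_iX_i(0)\to1$. Limits below are along this sequence, and constants are the same for all of its members. We write the instantaneous covariance as $\E_\tau[\sigma\sigma^T]$, where $\E_\tau$ averages over a measurably chosen law of the sign vector $\sigma$.

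\emph{Step 1: one winner.} Let $\Nc=\#\{i:X_i(0)>0\}$, so that $\E\Nc\leq1$. Since $\E(\max_iX_i(0))_+\leq1$, the negative part of $\max_iX_i(0)$ tends to zero in $L^1$. The probability that some particle ends in $[-\delta,0]$ is at most $e^\delta-1$ for every $\delta>0$. It follows that $\P(\Nc=0)\to0$, and so $\E|\Nc-1|\leq2\P(\Nc=0)\to0$.

Put $z_i=X_i(\tau)/\sqrt\tau$. The continuous martingale
\[
 \Nc(\tau)=\E[\Nc\,|\,\F_\tau]=\sum_i\Phi(z_i)
\]
tends to $1$ in $L^1$ at each time, and uniformly on $(0,1]$ in probability. Therefore its quadratic variation tends to zero:
\begin{equation}\label{eq:qv}
 \int_0^1\E_\tau\Bigl(\sum_i\sigma_i\varphi(z_i)\Bigr)^2\frac{d\tau}\tau\to0\qquad\text{in probability}.
\end{equation}

\emph{Step 2: three contenders.} Let $\mu\leq\nu_1$ be the mean measure of $X(1)$. Then $\int\Phi\,d(\nu_1-\mu)=1-\E\Nc\to0$. So the expected number of particles of $X(1)$ in $[-2,\infty)$ tends to $\nu_1([-2,\infty))=e^{3/2}>4$. Put $\beta=\Phi(-2)$. This number of particles is at most $\Nc(1)/\beta$, and $\Nc(1)\to1$ in $L^1$. Hence it is at least three with probability at least $\beta$, for all late members of the sequence.

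\emph{Step 3: a typical state near the end.} Choose $A\geq2$, $\delta>0$ and $K_0$ so that
\[
 3\Phi(2-A),\qquad\nu_0\bigl([-\delta,\delta]\bigr),\qquad\nu_0\bigl([-2A-1,\infty)\bigr)/K_0
\]
are each at most $\beta/10$. Let $\tau_0$ be small, and let $\Tc$ be the set of particles that lie above $-2A-1$ when time $2\tau_0$ remains. Draw $\tau$ uniformly from $[\tau_0,2\tau_0]$, and then draw $\sigma$ from the law defining $\E_\tau$. For $\kappa\in(0,\frac14]$, consider the following events.
\begin{enumerate}
\item[(a)] At least three particles of $X(\tau)$ lie in $[-A,\infty)$.
\item[(b)] No particle of $X(\tau)$ lies in $[-\delta,\delta]$, and $|\Tc|\leq K_0$.
\item[(c)] $\sum_{i\notin\Tc}\bigl(\Phi(z_i)+\varphi(z_i)\bigr)\leq e^{-A^2/\tau_0}$.
\item[(d)] If $i,j\in\Tc$ and $\sigma_i\neq\sigma_j$, then $|X_i(\tau)-X_j(\tau)|\geq\tau_0^{3/4}$.
\item[(e)] $|\Nc(\tau)-1|\leq\kappa$.
\end{enumerate}
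By Step 2, (a) has probability at least $\frac9{10}\beta$. By Markov's inequality, (b) fails with probability at most $\frac2{10}\beta$. Since $\Phi(z_i)$ and $g_\tau(X_i(\tau))$ are martingales, the sum in (c) has expectation at most
\[
 \int_{-\infty}^{-2A-1}\Bigl(\Phi\bigl(x/\sqrt{2\tau_0}\bigr)+\varphi\bigl(x/\sqrt{2\tau_0}\bigr)\Bigr)e^{-x}\,dx\leq C_Ae^{-(A^2+A)/\tau_0}.
\]
So (c) fails with probability at most $C_Ae^{-A/\tau_0}$.

For (d), put $r=\tau_0^{3/4}$ and let $f$ be the even function with $f''=\one_{[-r,r]}$ and $f(0)=0$. It is $r$-Lipschitz. The difference $X_i-X_j$ has variance rate $4\,\E_\tau\one\{\sigma_i\neq\sigma_j\}$, and its increment over $[\tau_0,2\tau_0]$ has mean absolute value at most $2\sqrt{\tau_0}$. It\^o's formula for $f(X_i-X_j)$ therefore gives
\[
 \P\bigl(\sigma_i\neq\sigma_j,\ |X_i(\tau)-X_j(\tau)|\leq r\,\big|\,\F_{2\tau_0}\bigr)\leq r/\sqrt{\tau_0}=\tau_0^{1/4}.
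\]
So the probability that $|\Tc|\leq K_0$ and (d) fails is at most $K_0^2\tau_0^{1/4}$. Finally, for fixed $\kappa$ the probability of (e) tends to one. Hence, for small $\tau_0$ and any fixed $\kappa$, all five events hold with probability at least $\beta/2$ for all late members of the sequence.

\emph{Step 4: the split is unbalanced.} Assume (a)--(e). Relabel the particles so that $z_1\geq z_2\geq\cdots$, and write $p_i=\Phi(z_i)$ and $w_i=\varphi(z_i)=I(p_i)$. For small $\tau_0$, conditions (b), (c) and (e) imply that exactly one particle lies above zero, and that $\bar p:=\sum_{i\geq2}p_i\leq\frac12$. By (a), $w_2\geq w_3\geq\varphi(A/\sqrt{\tau_0})$. So by (c) the particles outside $\Tc$ have total weight at most $\sqrt{2\pi}\,e^{-A^2/2\tau_0}w_3$, and in particular $2,3\in\Tc$.

Let $i\in\{2,3\}$, and let $l>i$ be a member of $\Tc$ with $\sigma_l\neq\sigma_i$. By (b) and (d), $w_l\leq w_i\exp(-\frac12\delta\tau_0^{-1/4})$. Consequently
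\begin{equation}\label{eq:opposite}
 \sum_{l>i,\ \sigma_l\neq\sigma_i}w_l\leq\theta w_i\qquad(i=2,3),
\end{equation}
where $\theta=K_0\exp(-\frac12\delta\tau_0^{-1/4})+\sqrt{2\pi}\,e^{-A^2/2\tau_0}=o(\tau_0)$ as $\tau_0\downarrow0$.

We may assume that $\sigma_1=1$. Put $\Delta=I(\bar p)+\sum_{i\geq2}\sigma_iw_i$. If $\sigma_2=1$, then $\Delta\geq(1-\theta)w_3$ by \eqref{eq:opposite}. If $\sigma_2=-1$ and $\sigma_3=1$, the same bound holds, because $I(\bar p)\geq w_2$. If $\sigma_2=\sigma_3=-1$, then subadditivity gives $I(\bar p)\leq I(p_2+p_3)+\sum_{i\geq4}w_i$, and \eqref{eq:opposite} gives
\[
 -\Delta\geq I(p_2)+I(p_3)-I(p_2+p_3)-2\theta w_3 .
\]
Since $I''=-1/I$, and $I(a+b)\leq2w_3$ for $a,b\leq p_3$,
\[
 I(p_2)+I(p_3)-I(p_2+p_3)=\int_0^{p_2}\!\!\int_0^{p_3}\frac{db\,da}{I(a+b)}\geq\frac{p_3^2}{2w_3}\geq\frac{w_3}{8z_3^2}\geq\frac{\tau_0\,w_3}{8A^2}.
\]
Here we used $1\leq|z_3|\leq A/\sqrt{\tau_0}$ and the bound $\Phi(-z)\geq\varphi(z)/2z$ for $z\geq1$.

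Now fix $\tau_0$ so small that all of the above applies and $2\theta\leq\tau_0/16A^2$. In all three cases
\[
 |\Delta|\geq2\rho,\qquad\rho:=\frac{\tau_0}{32A^2}\,\varphi\bigl(A/\sqrt{\tau_0}\bigr).
\]
We have $w_1=I(1-p_1)$, and $|1-p_1-\bar p|\leq\kappa$ by (e). By the uniform continuity of $I$ we can fix $\kappa$ so that $|w_1-I(\bar p)|\leq\rho$. Then $|\sum_i\sigma_iw_i|\geq\rho$ whenever (a)--(e) hold.

The integral in \eqref{eq:qv} is therefore at least $\frac12\rho^2\Theta$, where $\Theta$ is the probability of (a)--(e) with respect to the draw of $\tau$ and $\sigma$ alone. Since $0\leq\Theta\leq1$ and $\E\Theta\geq\beta/2$, this contradicts \eqref{eq:qv}.
\end{proof}

\end{document}
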